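\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{On a short proof of polynomial convergence for the infinite server Erlang--Sevastyanov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Veretennikov's polynomial bound in total variation for the Erlang--Sevastyanov system with infinitely many servers is proved by thinning a branching process with immigration. The argument is elementary, needs weaker assumptions and gives the best possible exponent.
\end{abstract}

\section{Introduction}

Erlang's formulae describe a telephone system in equilibrium, so to apply them one needs to know how soon equilibrium sets in. For a general service time distribution, convergence in total variation was proved by Sevastyanov \cite{Seva} for finitely many servers and by Veretennikov \cite{V77} for infinitely many. An exponential rate for the infinite server system was obtained, under stronger assumptions, in \cite{KV}. Polynomial rates were established by Veretennikov in \cite[Theorem 1]{V14}, and our purpose is to give a simpler proof of that theorem.

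The proof in \cite{V14} applies Dynkin's formula to Lyapunov functions, first without and then with a time factor, for one system and then for two independent copies. The copies are finally brought to the empty state together by repeated trials. The method was extended in \cite{V17} to arrival intensities depending on the whole state. Zverkina \cite{Z18}, \cite{Z20} took another route, which is the closest to ours. She compares the system with an $M/G/\infty$ queue, estimates moments of the busy period from its known distribution, and then couples by repeated trials. Her results allow state-dependent service, but they require a bounded arrival intensity, while in \cite{V14} this intensity may grow linearly with the number of customers.

We handle linear growth by regarding some of the arrivals as children of the customers in service. All versions of the system are then selected from one branching population with immigration, and they coincide from any moment at which this population is empty. Two probabilities remain to be estimated: that one family lasts longer than $t$, and that the families together cover an interval of length $t$. Both satisfy an inequality of the form
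\[
f(s+t)\le A s^{-\alpha}+\gamma f(t),\qquad \gamma<1,
\]
which gives $f(t)=O(t^{-\alpha})$ at once. No generator, Lyapunov function, martingale or renewal theorem is needed, and the stationary distribution comes out of the same construction.

The ingredients have a history outside this problem. The representation of a self-exciting flow by independent families is due to Hawkes and Oakes \cite{HO}. For Hawkes processes, domination of a nonlinear intensity by a linear one is used in \cite{BM}, and extinction times give convergence rates in \cite{BNT}. In \cite{CGMT} and \cite{Graham}, regeneration times are found by treating whole families as the customers of an $M/G/\infty$ queue; see also \cite{Raad} for polynomial moments of coupling times. Starting a stationary version from a past moment at which a dominating process is empty is the idea of dominated coupling from the past \cite{KM}, and goes back to Loynes \cite{Loynes}. Recursive inequalities between two scales are familiar in the Poisson Boolean model, cf.\ \cite{Gouere}. Our contribution is to reduce the Erlang--Sevastyanov problem, by these means, to two applications of the inequality above.

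Section 2 describes the model and Section 3 states the result. The construction and three lemmas are in Section 4, and the theorem is proved in Section 5.

\section{The setting: a system with infinitely many servers}

When $n\ge0$ customers are present, new ones arrive with intensity $\lambda_n$. Service begins on arrival. The service times are independent, with distribution function $G$ and mean $q^{-1}$. We write
\[
\bar G(t):=1-G(t)=\exp\Big(-\int_0^t h(s)\,ds\Big),
\]
where the locally integrable function $h\ge 0$ is the {\em service intensity}.

The state $X_t$ is the vector of elapsed service times of the customers present at time $t$. It lies in
\[
{\mathcal X}=\{\Delta_0\}\cup\bigcup_{n\ge1}R_+^n,
\]
where $\Delta_0$ is the empty state, and $n(x)$ denotes the number of coordinates of $x$. A customer who finds $n$ others is placed in one of the $n+1$ possible positions of the vector, chosen uniformly. If $X_0=x=(x^1,\dots,x^n)$, the remaining service times $R_1,\dots,R_n$ of the initial customers are independent, and
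\begin{equation}\label{res}
P(R_j>t)=\bar G(x^j+t)/\bar G(x^j).
\end{equation}
This is the usual description of the system as a homogeneous Markov process with right-continuous paths \cite{Seva}, \cite{Davis}. The distribution of $X_t$ given $X_0=x$ is denoted by $\mu^x_t$, and $\|\mu-\nu\|_{TV}:=2\sup_A|\mu(A)-\nu(A)|$.

\section{Rate of convergence: the main result}

Following \cite{V14}, put
\[
\Lambda:=\sup_{n\ge1}\frac{\lambda_n}{n},\qquad
L_{m,a}(x):=\Big(\sum_{j=1}^{n(x)}(1+x^j)^m\Big)^a,\qquad L_{m,a}(\Delta_0):=0 .
\]

\begin{Theorem}\label{Thm1}
Suppose that for some $C_0>1$
\begin{equation}\label{ash}
h(t)\ge\frac{C_0}{1+t},\qquad t\ge0 .
\end{equation}

\noindent
{\rm (i)} If
\begin{equation}\label{stab}
\limsup_{n\to\infty}\frac{\lambda_n}{n}<q,
\end{equation}
then $X$ has a unique stationary distribution $\mu$, and for every $0<\kappa\le C_0-1$ there is a constant $C$ such that
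\begin{equation}\label{sharp}
\|\mu^x_t-\mu\|_{TV}\le C\,\frac{1+L_{\kappa,1}(x)}{(1+t)^{\kappa}},
\qquad x\in{\mathcal X},\ t\ge0 .
\end{equation}

\noindent
{\rm (ii)} In particular, let $C_0>2(1+2\Lambda)$. Then for every $0<k\le C_0-2$ and all $a,m>1$ with $am\ge k+1$ there is a constant $C$ such that
\begin{equation}\label{main}
\|\mu^x_t-\mu\|_{TV}\le C\,\frac{1+L_{m,a}(x)}{(1+t)^{k+1}},
\qquad x\in{\mathcal X},\ t\ge0 .
\end{equation}
\end{Theorem}

\noindent
{\em Remark 1.} Part (ii) is Theorem 1 of \cite{V14} with explicit ranges for $k$, $a$ and $m$. It includes the assertion that $k$ may be taken large when $C_0$ is large. The further assumptions made there, that $h$ is bounded and $\lambda_0>0$, are not needed. Condition (\ref{stab}) is the one under which convergence without a rate was proved in \cite{V77}.

\medskip
\noindent
{\em Remark 2.} The ranges in the theorem cannot be enlarged. Take $h(t)=C_0/(1+t)$ and $\lambda_0>0$. By Sevastyanov's formula (\cite{Seva}, \cite{V77}; it is used only in this remark), $\mu$ has density $p_0\lambda_0\bar G$ on the states with one customer, where $p_0=\mu(\{\Delta_0\})>0$. A system started empty has no coordinate exceeding $t$ at time $t$, so
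\[
\|\mu_t^{\Delta_0}-\mu\|_{TV}\ge 2p_0\lambda_0\int_t^\infty\bar G(s)\,ds
=\frac{2p_0\lambda_0}{C_0-1}\,(1+t)^{1-C_0}.
\]
Thus $\kappa\le C_0-1$ and $k\le C_0-2$ are necessary. Next, start with a single customer whose elapsed time is $t$. With probability at least $2^{-C_0}$ this customer is still present at time $t$, with elapsed time $2t$. The $\mu$-probability of having so large a coordinate tends to zero, and the right hand side of (\ref{main}) is of order $t^{am-k-1}$. Thus $am\ge k+1$ is necessary too.

\medskip
\noindent
{\em Remark 3.} In \cite{V14} the parameters are linked by the inequality
\[
C_0>\big(a+(k\vee1)/m\big)\big(m+\Lambda\,2^{a-1+(k\vee1)/m}\big).
\]
Together with the necessary condition $am\ge k+1$, it gives $C_0>am+1\ge k+2$, so all such cases are covered by (ii). Taken alone, the inequality does not guarantee the exponent $k+1$. For example, it holds for $k=2$, $C_0=7/2$, small $\Lambda$ and $a,m$ close to $1$, while by Remark 2 the exponent cannot in general exceed $5/2$. The stronger inequality assumed later in \cite{V17} does imply $C_0>k+2$.

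\section{Construction, families, two estimates}

In this section we assume (\ref{ash}) and (\ref{stab}). By (\ref{stab}) we may fix $b,\beta>0$ such that
\begin{equation}\label{lin}
\lambda_n\le\beta+bn\quad(n\ge0),\qquad \rho:=b/q<1 .
\end{equation}
The letter $C$ denotes constants which do not depend on time or on $x$.

\medskip
\noindent
{\em The population.} Each individual has a lifetime with distribution $G$, a Poisson flow of rate $b$ at whose points it gives birth as long as it lives, and two marks $U,U'$ uniform on $(0,1)$. All these objects are independent. An individual born at time $T$ with lifetime $S$ is alive on $[T,T+S)$. Its {\em family} consists of itself and all its descendants. The mean number of children is $\rho$, so a family has mean size $\sum_{i\ge0}\rho^i$ and is almost surely finite. The {\em duration} $D$ of a family is the time from its first birth to its last death.

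{\em Immigrants} are born at the points $T_i$ of a Poisson flow of rate $\beta$ on the whole real line. They found independent families, with durations $D_i$. A moment is called {\em covered} if it belongs to $\bigcup_i[T_i,T_i+D_i)$, and {\em free} otherwise. At a free moment no member of these families is alive.

\medskip
\noindent
{\em The system inside the population.} Customers are selected by the following rule.
\begin{quote}
A newborn individual is a {\em candidate} if it is an immigrant or the child of a current customer. A candidate who finds $n$ customers is admitted if $U\le\lambda_n/(\beta+bn)$. It then takes position $\lceil(n+1)U'\rceil$ in the vector and remains a customer until it dies.
\end{quote}
Let $(Y^s_t)_{t\ge s}$ be the system which is empty at time $s$ and applies the rule to births after $s$. To define $(X_t)_{t\ge0}$ with $X_0=x$, add $n(x)$ initial customers with the remaining lifetimes (\ref{res}). From time $0$ they give birth and found families in the same way, independently of the immigrants and of each other. Then apply the rule to births after $0$. In both cases a bounded time interval involves only finitely many families, each of them finite, and the birth times are almost surely distinct. So the processes are defined by induction over successive births.

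They have the law described in Section 2. Indeed, while $n$ customers are present, the candidates come from $n+1$ independent Poisson flows of total rate $\beta+bn$. The marks and the lifetime of a candidate are independent of everything that happened before its birth. Hence admissions occur with intensity
\[
(\beta+bn)\cdot\frac{\lambda_n}{\beta+bn}=\lambda_n,
\]
and each admitted customer has a uniform position and an independent service time with distribution $G$.

All these systems use the same immigrants, families and marks, and departed customers have no further children. Therefore
\begin{equation}\label{merge}
\text{a system which is empty at time $u$ coincides with $Y^u$ on $[u,\infty)$.}
\end{equation}

\begin{Lemma}\label{Le1}
Let $A,\alpha>0$ and $0\le\gamma<1$. If $f:(0,\infty)\to[0,1]$ satisfies
\[
f(s+t)\le As^{-\alpha}+\gamma f(t),\qquad s,t>0,
\]
then $f(t)\le Ct^{-\alpha}$ for all $t>0$.
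\end{Lemma}
{\bf Proof.} Choose $\theta\in(0,1)$ with $\gamma\theta^{-\alpha}<1$, and iterate the inequality $f(t)\le A((1-\theta)t)^{-\alpha}+\gamma f(\theta t)$. Since $\gamma^nf(\theta^nt)\to0$, we obtain
\[
f(t)\le A((1-\theta)t)^{-\alpha}\sum_{i\ge0}(\gamma\theta^{-\alpha})^i=Ct^{-\alpha}. \tag*{$\square$}
\]

\begin{Lemma}\label{Le2}
The function $d(t):=P(D>t)$ satisfies $d(t)\le Ct^{-C_0}$, $t>0$. In particular, $ED<\infty$.
\end{Lemma}
{\bf Proof.} If $D>s+t$, then either the founder lives longer than $s$, or the family of one of its children has duration greater than $t$. The mean number of such children is $\rho\,d(t)$. Hence
\[
d(s+t)\le\bar G(s)+\rho\,d(t).
\]
By (\ref{ash}) we have $\bar G(s)\le(1+s)^{-C_0}$, so Lemma \ref{Le1} applies. \hfill$\square$

\begin{Lemma}\label{Le3}
The probability $c(t)$ that every point of $[0,t]$ is covered satisfies $c(t)\le Ct^{1-C_0}$, $t>0$.
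\end{Lemma}
{\bf Proof.} The pairs $(T_i,D_i)$ form a Poisson process whose law is invariant under time shifts, so any closed interval of length $t$ is covered with probability $c(t)$. For $s\ge0$, the number
\[
N_s:=\#\{i:\ T_i\le0,\ T_i+D_i>s\}
\]
is Poisson with mean $\beta\int_s^\infty d(u)\,du$. By Lemma \ref{Le2},
\[
P(N_s>0)\le Cs^{1-C_0}\quad(s>0),\qquad \gamma:=P(N_0>0)=1-e^{-\beta ED}<1 .
\]
Suppose that $[0,s+t]$ is covered. Then $N_0>0$, because the point $0$ is covered. If also $N_s=0$, then $[s,s+t]$ is covered by the intervals with $T_i>0$ alone. This last event has probability at most $c(t)$, and it is independent of $N_0$, which involves only the pairs with $T_i\le0$. Hence
\[
c(s+t)\le Cs^{1-C_0}+\gamma\,c(t),
\]
and Lemma \ref{Le1} applies again. \hfill$\square$

\section{Proof of Theorem \ref{Thm1}}

{\bf 1.} Assume (\ref{ash}) and (\ref{stab}). We first construct $\mu$. Since $c(t)\to0$, each half-line $(-\infty,-n]$ is covered with probability zero. So, almost surely, there are arbitrarily early free moments. If $u$ is free and $s\le u\le t$, then $Y^s_u=\Delta_0$, and $Y^s_t=Y^u_t$ by (\ref{merge}). Thus $Y^s_t$ is eventually constant as $s\to-\infty$, and its limit $Y_t$ satisfies
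\begin{equation}\label{stat}
Y_t=Y_t^u\quad\text{for every free }u\le t .
\end{equation}
By shift invariance the distribution of $Y_t$ does not depend on $t$. Call it $\mu$.

\medskip
\noindent
{\bf 2.} Now we compare $X$ with $Y$. Let $t>0$, and let $\sigma$ be the time of the last death in the families of the initial customers, with $\sigma=0$ if $x=\Delta_0$. If $\sigma>2t$, then some initial customer either has $R_j>t$, or has a child born in $(0,t]$ whose family has duration greater than $t$. Therefore
\[
P(\sigma>2t)\le\sum_{j=1}^{n(x)}P(R_j>t)+n(x)\,bt\,d(t).
\]
If $\sigma\le2t$ and $[2t,3t]$ contains a free moment $u$, then $X_u=\Delta_0$, and so $X_{3t}=Y^u_{3t}=Y_{3t}$ by (\ref{merge}) and (\ref{stat}). Hence $P(X_{3t}\ne Y_{3t})\le P(\sigma>2t)+c(t)$, and Lemmas \ref{Le2} and \ref{Le3} give
\begin{equation}\label{key}
\|\mu^x_{3t}-\mu\|_{TV}\le2P(X_{3t}\ne Y_{3t})
\le2\sum_{j=1}^{n(x)}P(R_j>t)+C\,\frac{1+n(x)}{t^{C_0-1}} .
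\end{equation}

\medskip
\noindent
{\bf 3.} Let $0<\kappa\le C_0-1$. By (\ref{res}) and (\ref{ash}),
\[
P(R_j>t)\le\Big(\frac{1+x^j}{1+x^j+t}\Big)^{C_0}
\le\Big(\frac{1+x^j}{1+x^j+t}\Big)^{\kappa}\le\frac{(1+x^j)^\kappa}{t^{\kappa}} .
\]
Since $n(x)\le L_{\kappa,1}(x)$, the right hand side of (\ref{key}) is at most $C(1+L_{\kappa,1}(x))\,t^{-\kappa}$ for $t\ge1$. This proves (\ref{sharp}) for times not less than $3$. For smaller times it is enough to note that the distance never exceeds $2$.

The transition kernel $P_s$ of $X$ does not increase total variation distances. Letting $t\to\infty$ in $\mu^x_{t+s}=\mu^x_tP_s$ therefore shows that $\mu$ is stationary. If $\nu$ is any stationary distribution, then $\nu(A)=\int\mu^x_t(A)\,\nu(dx)\to\mu(A)$ by bounded convergence, so $\nu=\mu$. This proves (i).

\medskip
\noindent
{\bf 4.} By (\ref{ash}), $q^{-1}=\int_0^\infty\bar G(s)\,ds\le(C_0-1)^{-1}$. Under the assumption of (ii) we thus have $q\ge C_0-1>\Lambda$, and (\ref{stab}) holds. Apply (i) with $\kappa=k+1$. Since $am\ge k+1$ and $a>1$,
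\[
L_{k+1,1}(x)\le L_{am,1}(x)\le L_{m,a}(x),
\]
and (\ref{main}) follows. \hfill$\square$

\medskip
\noindent
{\em Remark 4.} Up to (\ref{key}), the service intensity was used only to bound the tail of $G$. So (\ref{key}) holds under (\ref{stab}) for any distribution $G$ on $(0,\infty)$ with $\bar G(t)=O(t^{-C_0})$, $C_0>1$, and any initial state with all $\bar G(x^j)>0$. This gives a polynomial rate without assuming that the intensity exists, as asked for in \cite[Remark 4]{V14}. Also, the constants depend on $(\lambda_n)$ only through $\beta$ and $b$ in (\ref{lin}). The bounds therefore hold uniformly in $N$ for the loss systems with $N$ servers, which are obtained by setting $\lambda_n=0$ for $n\ge N$. Service intensities depending on the whole state of the system are not treated here.

\end{document}
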